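\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{exa}[thm]{Example}
\newtheorem*{qst*}{Question}

\newcommand{\m}{\mathfrak m}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\curv}{\operatorname{curv}}

\begin{document}

\title[Totally reflexive modules from slowly growing resolutions]
{Construction of totally reflexive modules\\ from slowly growing resolutions}
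\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a commutative noetherian local ring. From any module with an infinite, eventually periodic minimal free resolution we construct a non-free totally reflexive $A$-module. No vanishing of Ext is assumed. If the residue field is finite, then bounded Betti numbers suffice. We also prove that an infinite resolution of subexponential growth gives rise to a non-projective Gorenstein projective module. As a consequence, all infinite minimal resolutions over a non-Gorenstein almost Gorenstein ring grow exponentially, with a uniform lower bound on the rate.
\end{abstract}

\maketitle

\section{Introduction}

We fix a commutative noetherian local ring $(A,\m,k)$.

The totally reflexive modules of Auslander and Bridger \cite{AB} are the cokernels in exact complexes of finitely generated free modules whose $A$-duals are exact too. Christensen, Piepmeyer, Striuli, and Takahashi \cite{CPST} proved that if $A$ is not Gorenstein, then one non-free totally reflexive module implies the existence of infinitely many indecomposable ones. Holm \cite{Holm}, and Christensen, Jorgensen, Rahmati, Striuli, and Wiegand \cite{CJRSW}, made this explicit for classes of rings with an exact pair of zero divisors.

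These results need a first non-free totally reflexive module to start from, and many rings have none. Takahashi \cite{Tak} calls such rings \emph{G-regular}. The standard sources of a first module are exact pairs of zero divisors \cite{HS}, quasi-complete intersection ideals \cite{AHS}, embedded deformations \cite{AGP}, and Gorenstein rings. Each of them has a duality built in. For instance, an exact pair $x,y$ gives a periodic exact complex, and the dual complex is exact because a $1\times1$ matrix equals its transpose. For larger matrices, exactness does not pass to the dual; see Jorgensen and \c{S}ega \cite{JS}, and Example~\ref{exa} for a periodic case. This suggests the following.

\begin{qst*}
Can one construct a non-free totally reflexive $A$-module knowing only that some infinite free resolution over $A$ is periodic, or grows slowly?
\end{qst*}

Let us recall some related results. Over a complete intersection, resolutions with bounded Betti numbers are eventually periodic of period two, by Eisenbud \cite{Eis}. Over other rings, Gasharov and Peeva \cite{GP} found resolutions of every period, and bounded ones that are not periodic. Yoshino \cite{Yos03} showed that over a non-Gorenstein ring with $\m^3=0$, totally reflexive modules have constant Betti numbers. Christensen and Veliche \cite{CV} studied exact complexes over such rings with no assumption on the dual. Kimura, Mifune, Otake, and Takahashi \cite{KMOT} investigate \emph{strongly G-regular} rings, over which all Gorenstein projective modules, finitely generated or not, are projective. For the growth of Betti numbers we refer to Avramov \cite{Avr}.

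Our results hold for every local ring. Write $\curv M=\limsup_n\beta_n(M)^{1/n}$ for the curvature of a finitely generated module $M$. It equals $1$ precisely when the minimal resolution of $M$ is infinite and grows subexponentially. The following is part of Theorem~\ref{thm:main}.

\begin{thm*}
Let $M$ be a finitely generated $A$-module of infinite projective dimension.
\begin{enumerate}
\item[(a)] Assume that the minimal free resolution of $M$ is eventually periodic, or that $k$ is finite and $M$ has bounded Betti numbers. Then $A$ has a non-free totally reflexive module $G$ with $\Omega^2G\cong G$.
\item[(b)] If $\curv M=1$, then $A$ has a non-projective Gorenstein projective module.
\end{enumerate}
\end{thm*}

The construction in (a) is explicit. Let $\varphi,\psi$ be square matrices with entries in $\m$ such that $\Ker\varphi=\im\psi$ and $\Ker\psi=\im\varphi$. For every $c\in A$ outside finitely many residue classes, one can take for $G$ the cokernel of
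\[
\begin{pmatrix}\varphi\otimes1& c\,(1\otimes\psi^t)\\ -c\,(1\otimes\varphi^t)&\psi\otimes1\end{pmatrix}.
\]
This is the tensor product of matrix factorizations, as in Yoshino \cite{Yos98}, applied to a complex and its dual. The point is the parameter $c$. The complex is exact at $c=0$, its dual is exact at $c=\infty$, and both properties hold in between by semicontinuity. For (b) we apply the same device to long truncations of a resolution and pass to a limit. That limit is modelled on the rank-metric limits used for amenable and sofic groups, cf.\ Elek and Szab\'o \cite{ES}.

We give two applications. Corollary~\ref{cor:ag} proves uniform exponential growth of Betti numbers over almost Gorenstein rings that are not Gorenstein. Corollary~\ref{cor:flat} treats the periodic case, for finite maps, of Takahashi's question \cite[Section~6]{Tak} whether G-regularity ascends along flat local maps with G-regular fibre. That question is not settled here in general. Nor do we decide whether the module in (b) can be chosen finitely generated.

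Section~\ref{sec:defect} introduces a number that measures how far a periodic complex is from being exact, and Section~\ref{sec:pencil} shows how to lower it. Section~\ref{sec:tr} constructs the totally reflexive modules, and Section~\ref{sec:growth} relates the number to growth. The main theorem and its applications are in Section~\ref{sec:main}. The limit construction on which part (b) rests is deferred to Section~\ref{sec:limit}.

\section{Periodic complexes and their defect}\label{sec:defect}

We begin with notation. Let $x_1,\dots,x_e$ generate $\m$, and let $K$ be the Koszul complex on these elements. We write $\ell$ for length, $E$ for the injective hull of $k$, and $(-)^\vee=\Hom_A(-,E)$. Unadorned tensor products are over $A$.

\begin{dfn}
A \emph{periodic complex} is a module $X=X_0\oplus X_1$ with an endomorphism $\partial$ that interchanges the summands and has $\partial^2=0$. We put $\HH(X)=\Ker\partial/\im\partial$ and call $X$ \emph{exact} if $\HH(X)=0$.

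A periodic complex $T$ is \emph{minimal} if it is a non-zero finitely generated free module and $\partial T\subseteq\m T$. Its rank is $\rank T_0+\rank T_1$. The dual $T^*=\Hom_A(T,A)$, with the transposed differential, is again minimal.
\end{dfn}

A periodic complex \emph{unfolds} to an ordinary complex $\cdots\to X_1\to X_0\to X_1\to\cdots$. Conversely, a bounded complex, or a complex graded by $\mathbb Z/2d$, \emph{folds} to a periodic complex with the same total homology, by collecting the even and the odd degrees. Tensor products with bounded or periodic complexes are formed with the usual sign rule.

\begin{lem}\label{lem:leading}
Let $X$ be a periodic complex with a finite decomposition $X=\bigoplus_iX^{(i)}$ as a module. Assume that $\partial=d+\alpha$, where $dX^{(i)}\subseteq X^{(i-1)}$ and $\alpha X^{(i)}\subseteq\bigoplus_{j\geqslant i}X^{(j)}$. If $\Ker d=\im d$, then $X$ is exact.

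In particular, if $X$ is a periodic complex of flat modules, then $X\otimes-$ preserves quasi-isomorphisms between bounded complexes.
\end{lem}

\begin{proof}
Let $z$ be a cycle with lowest component $z_i$. Then $dz_i=0$, so $z_i=dw$ with $w\in X^{(i+1)}$. The cycle $z-\partial w$ has all its components in degrees greater than $i$. After finitely many such steps we reach $0$. For the last claim, apply this to $X\otimes L$, graded by the degree in $L$, where $L$ is the mapping cone of the quasi-isomorphism.
\end{proof}

The next lemma is a classical fact about Koszul complexes, cf.\ Serre \cite[Chapter~IV]{Ser}. It lets us count lengths even if $A$ is not artinian.

\begin{lem}\label{lem:model}
Let $N$ be a finitely generated module. For all large $s>e$, the submodules $J_i=\m^{s-i}(K_i\otimes N)$ form an exact subcomplex $J$ of $K\otimes N$.
\end{lem}

\begin{proof}
Clearly $J$ is a subcomplex. Let $Z_i$ denote the cycles in $K_i\otimes N$. By the Artin--Rees lemma, for large $s$ one has
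\[
Z_i\cap J_i=\m\,\bigl(Z_i\cap\m^{s-i-1}(K_i\otimes N)\bigr).
\]
Let $u_j\in K_1$ be the basis element with boundary $x_j$. If $z$ is a cycle in $\m^{s-i-1}(K_i\otimes N)$, then $x_jz$ is the boundary of $u_j\wedge z\in J_{i+1}$.
\end{proof}

\begin{dfn}
For each $N$ we fix such an $s$ and put $C_N=(K\otimes N)/J$. This is a complex of modules of finite length, in degrees $0,\dots,e$, and $K\otimes N\to C_N$ is a quasi-isomorphism. We write $C=C_A$ and $\lambda=\sum_i\ell(C_i)$.

For a minimal periodic complex $T$ and a bounded complex $L$ of modules of finite length, the \emph{defect} is
\[
\delta(T,L)=\frac{\ell(\HH(T\otimes L))}{\rank T}.
\]
Finally, $\delta(A)$ is the infimum of $\delta(T,C)$ over all minimal periodic complexes $T$.
\end{dfn}

\begin{lem}\label{lem:defect}
Let $T$, $L$, and $N$ be as above.
\begin{enumerate}
\item[(a)] $\delta(T^*,L^\vee)=\delta(T,L)$.
\item[(b)] $\delta(T,C_N)=0$ if and only if $T\otimes N$ is exact.
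\item[(c)] $\delta(T,C_N^\vee)=0$ if and only if $\Hom_A(T,N)$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
(a): After unfolding, $T^*\otimes L^\vee$ is isomorphic to the Matlis dual of $T\otimes L$.

(b): By Lemma~\ref{lem:leading} we have $\HH(T\otimes C_N)\cong\HH(T\otimes N\otimes K)$. The complex $T\otimes N\otimes K$ arises from $T\otimes N$ by taking the cones of $x_1,\dots,x_e$ in turn. By Nakayama's lemma, a periodic complex with finitely generated homology is exact if and only if the cone of a given element of $\m$ on it is exact.

(c): By (a) we have $\delta(T,C_N^\vee)=\delta(T^*,C_N)$. Now apply (b) to $T^*$.
\end{proof}

\section{A pencil of periodic complexes}\label{sec:pencil}

In this section we merge two periodic complexes into a third one, which is at least as close to being exact as each of them.

\begin{dfn}\label{dfn:pencil}
Let $(T,\partial)$ and $(T',\partial')$ be minimal periodic complexes. Define a differential on $P=T\otimes T'\otimes A[t]$ by
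\[
u\otimes v\longmapsto(1-t)\,\partial u\otimes v+(-1)^{|u|}\,t\,u\otimes\partial'v.
\]
The two terms anticommute and have square zero, so $P$ is a periodic complex over $A[t]$. For a monic polynomial $f\in A[t]$ of positive degree, put $P_f=P/fP$. This is a minimal periodic complex over $A$ of rank $\deg f\cdot\rank T\cdot\rank T'$.
\end{dfn}

\begin{prp}\label{prp:pencil}
Let $L$ be a bounded complex of modules of finite length. There is a finite set $\Pi$ of irreducible polynomials in $k[t]$ such that
\[
\delta(P_f,L)\leqslant\min\{\delta(T,L),\,\delta(T',L)\}
\]
whenever the image of $f$ in $k[t]$ is prime to every member of $\Pi$.
\end{prp}

\begin{proof}
The $A[t]$-module $H=\HH(P\otimes L)$ is finitely generated and is annihilated by a power of $\m$. Hence it has a finite filtration in which each quotient is either $k[t]$, or $k[t]/(\pi)$ with $\pi$ irreducible. Let $g$ be the number of quotients $k[t]$, and let $\Pi$ be the set of the $\pi$ that occur.

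Let $f$ be any monic polynomial of positive degree. By the snake lemma, the difference $\ell(H/fH)-\ell(0:_Hf)$ is additive along the filtration, so it equals $g\deg f$. As a module, $P\otimes L$ has the form $W[t]$ for an $A$-module $W$, so $f$ acts injectively on it, with cokernel $P_f\otimes L$. The long exact homology sequence now gives
\[
\ell(\HH(P_f\otimes L))=\ell(H/fH)+\ell(0:_Hf)=g\deg f+2\,\ell(0:_Hf).
\]
Therefore
\[
\delta(P_f,L)\geqslant\frac{g}{\rank T\cdot\rank T'}.
\]
Equality holds if $f$ is prime to $\Pi$, because $f$ then acts injectively on every quotient of the filtration.

It remains to apply the inequality to $f=t$ and $f=t-1$. The complex $P_t$ is a direct sum of copies of $T$ and its shift, so $\delta(P_t,L)=\delta(T,L)$. In the same way $\delta(P_{t-1},L)=\delta(T',L)$.
\end{proof}

\begin{cor}\label{cor:sym}
Let $T$ be a minimal periodic complex, and let $L$ be as above. There is a minimal periodic complex $U$ with
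\[
\delta(U,L)\leqslant\delta(T,L)\quad\text{and}\quad\delta(U,L^\vee)\leqslant\delta(T,L).
\]
\end{cor}

\begin{proof}
Take $T'=T^*$. As $k[t]$ has infinitely many monic irreducible polynomials, we can choose $f$ so that Proposition~\ref{prp:pencil} applies to both $L$ and $L^\vee$. Put $U=P_f$ and use Lemma~\ref{lem:defect}(a).
\end{proof}

\section{Totally reflexive modules}\label{sec:tr}

We now apply the pencil to exact complexes. A finitely generated module $M$ is called \emph{eventually periodic} if its minimal syzygies satisfy $\Omega^{j+d}M\cong\Omega^jM\neq0$ for some $j\geqslant0$ and $d>0$. Such a module has infinite projective dimension.

\begin{lem}\label{lem:fold}
If $M$ is eventually periodic, then there is an exact minimal periodic complex $T$ such that $T\otimes N$ is exact for every module $N$ with $\Tor_{\gg0}^A(M,N)=0$.
\end{lem}

\begin{proof}
Let $F$ be the minimal free resolution of $M$. Close up the segment $F_{j+2d-1}\to\cdots\to F_j$ by the map
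\[
F_j\twoheadrightarrow\Omega^jM\cong\Omega^{j+2d}M\subseteq\m F_{j+2d-1}.
\]
This gives an exact complex graded by $\mathbb Z/2d$; let $T$ be its fold. The homology of $T\otimes N$ is the sum of $\Tor_i^A(M,N)$ over any $2d$ consecutive integers $i>j$.
\end{proof}

\begin{thm}\label{thm:tr}
Let $T$ be an exact minimal periodic complex, and let $N$ be a finitely generated module, possibly zero, with $T\otimes N$ exact. There is a non-free totally reflexive module $G$ with $\Omega^2G\cong G$ and
\[
\Tor^A_i(G,N)=0=\Ext_A^i(G,N)\quad\text{for all }i>0.
\]
\end{thm}

\begin{proof}
Put $L=C_{A\oplus N}$. By Lemma~\ref{lem:defect}(b) we have $\delta(T,L)=0$. Corollary~\ref{cor:sym} gives a minimal periodic complex $U$ with $\delta(U,L)=0=\delta(U,L^\vee)$. By Lemma~\ref{lem:defect}(b,c), the four complexes $U$, $U^*$, $U\otimes N$, and $\Hom_A(U,N)$ are exact.

Thus $G=\Coker(U_1\to U_0)$ is totally reflexive. Since $U$ is non-zero and exact, both $U_0$ and $U_1$ are non-zero. Hence $\cdots\to U_0\to U_1\to U_0$ is an infinite minimal free resolution of $G$, and all the claims follow.
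\end{proof}

\begin{obs}
Let $T$ be an exact minimal periodic complex given by $n\times n$ matrices $\varphi\colon T_1\to T_0$ and $\psi\colon T_0\to T_1$. Take $f=t-c/(1+c)$, where $1+c$ is a unit. Up to the unit factor $1+c$, the two differentials of $U=P_f$ are
\[
\begin{pmatrix}\varphi\otimes1& c\,(1\otimes\psi^t)\\ -c\,(1\otimes\varphi^t)&\psi\otimes1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}\psi\otimes1& -c\,(1\otimes\psi^t)\\ c\,(1\otimes\varphi^t)&\varphi\otimes1\end{pmatrix}.
\]
For all $c$ outside finitely many residue classes, their cokernels are therefore non-free totally reflexive modules with $2n^2$ generators. Polynomials $f$ of higher degree are needed only if $k$ is finite.
\end{obs}

\begin{exa}\label{exa}
The module one starts from need not be totally reflexive. Let $y=(y_{ij})$ be a $2\times2$ matrix of variables, and put
\[
B=k[z,y_{ij}]/\bigl((z^2)+(y_{ij})^2\bigr).
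\]
Let $N=N_0\oplus N_1$ with $N_0=N_1=k^2$. Let $z$ act as zero, and let $y_{ij}$ annihilate $N_1$ and map $N_0$ to $N_1$ by the matrix unit $E_{ji}$. Put $A=B\ltimes N$, and let $T$ be the periodic complex over $B$ given by $\varphi=z+y$ and $\psi=z-y$.

The complex $T$ is exact, as one sees by filtering $B$ by the ideal $(y_{ij})$. On $T\otimes_BN$ the differentials act by $\pm\sum E_{ij}\otimes E_{ji}$, which is a bijection $k^2\otimes_kN_0\to k^2\otimes_kN_1$. So $T\otimes_BA=T\oplus(T\otimes_BN)$ is exact. On $T^*\otimes_BN$ the differentials act by $\pm\sum E_{ij}\otimes E_{ij}$, which has rank one. So the $A$-dual of $T\otimes_BA$ is not exact, and the periodic $A$-module $\Coker\varphi$ is not totally reflexive.
\end{exa}

Over a finite ring, a module with bounded Betti numbers has only finitely many syzygies up to isomorphism. This pigeonhole argument extends, in the following form, to rings that merely have a finite residue field.

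\begin{prp}\label{prp:finite}
Assume that $k$ is finite, and that some finitely generated module $M$ has infinite projective dimension and bounded Betti numbers. Then there is an exact minimal periodic complex.
\end{prp}

\begin{proof}
Write $C=K/J$ with $J_i=\m^{s-i}K_i$. Note that $J$ is an ideal of the exterior algebra $K$, that $J\subseteq\m K$, and that $\m^sC=0$. Choose bases in the minimal free resolution $(F,\partial)$ of $M$.

For $n>e$ we have $\HH_n(C\otimes F)\cong\HH_n(K\otimes M)=0$. This homology module depends only on the parity of $n$ and on the tuple of matrices
\[
w_n=(\partial_{n-e},\dots,\partial_{n+1})\bmod\m^s.
\]
There are only finitely many such tuples, so $w_p=w_q$ for some $q>p>e$ with $q-p$ even. The sequence $\partial_{p-e},\dots,\partial_{q+1}$ modulo $\m^s$ then extends to a doubly infinite sequence of period $q-p$, in which any $e+2$ consecutive terms form one of $w_p,\dots,w_{q-1}$.

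Lift one period to $A$ and fold. We obtain a non-zero finitely generated free module $V=V_0\oplus V_1$ and an odd endomorphism $\alpha_0$ with entries in $\m$. They have two properties: $\alpha_0^2\equiv0$ modulo $\m^s$, and $C\otimes V$ is exact with the differential $d+\alpha_0$, where $d$ is the Koszul differential.

We next correct $\alpha_0$. Consider the $\mathbb Z/2$-graded algebra $K\otimes\End_A(V)$, with the derivation $d$. We choose odd elements $\alpha_i\in J_i\otimes\End_A(V)$, for $1\leqslant i\leqslant e$, such that their sum $\alpha$ with $\alpha_0$ satisfies $d(\alpha)+\alpha^2=0$. Suppose that $\alpha=\alpha_0+\dots+\alpha_i$ has been found such that $\rho=d(\alpha)+\alpha^2$ has no components of Koszul degree less than $i$. The element $\rho$ lies in $J\otimes\End_A(V)$, and
\[
d(\rho)=\rho\alpha-\alpha\rho.
\]
Hence the component $\rho_i$ of degree $i$ is a cycle. As $J$ is exact, $\rho_i=-d(\alpha_{i+1})$ for some odd $\alpha_{i+1}\in J_{i+1}\otimes\End_A(V)$. Adding $\alpha_{i+1}$ to $\alpha$ removes $\rho_i$ and leaves lower degrees unchanged. The process ends with $\rho=0$, since $K_{e+1}=0$.

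Now $T=K\otimes V$, with the differential $d+\alpha$, is a minimal periodic complex. Its subcomplex $J\otimes V$ is exact by Lemma~\ref{lem:leading}. The quotient is $C\otimes V$ with the differential $d+\alpha_0$, which is exact too. Thus $T$ is exact.
\end{proof}

\section{Growth of Betti numbers}\label{sec:growth}

A truncated resolution has homology only at its ends. If the Betti numbers grow slowly, then the ends are small compared with the whole, and so the defect is small. The next result makes this quantitative.

\begin{prp}\label{prp:growth}
Every finitely generated module $M$ of infinite projective dimension satisfies
\[
\curv M\geqslant\bigl(1+\delta(A)/\lambda\bigr)^{1/(e+1)}.
\]
\end{prp}

\begin{proof}
As $\curv M\geqslant1$, we may assume $\delta(A)>0$. Let $F$ be the minimal free resolution of $M$, and put $\sigma_n=\beta_0(M)+\dots+\beta_n(M)$. The truncation $F_{\leqslant n}$ folds to a minimal periodic complex of rank $\sigma_n$.

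In degrees less than $n$, the homology of $F_{\leqslant n}\otimes C$ is that of $F\otimes C$, hence that of $M\otimes K$. So its total length is at most $h=\ell(\HH(M\otimes K))$. The terms of $F_{\leqslant n}\otimes C$ in degrees at least $n$ involve only $F_{n-e},\dots,F_n$. Consequently,
\[
\delta(A)\,\sigma_n\leqslant h+\lambda\,(\sigma_n-\sigma_{n-e-1}).
\]
Let $0<\varepsilon<\delta(A)$. Since $\sigma_n\to\infty$, for all large $n$ we get $\varepsilon\sigma_n\leqslant\lambda(\sigma_n-\sigma_{n-e-1})$, and hence $\sigma_n\geqslant(1+\varepsilon/\lambda)\,\sigma_{n-e-1}$. It follows that
\[
\curv M=\limsup_n\sigma_n^{1/n}\geqslant(1+\varepsilon/\lambda)^{1/(e+1)}.
\]
Now let $\varepsilon$ tend to $\delta(A)$.
\end{proof}

\section{The main theorem}\label{sec:main}

We can now collect our results. The last implication below depends on Theorem~\ref{thm:limit}, which is proved in the next section.

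Recall that a \emph{Gorenstein projective} module is a cokernel in an exact complex of projective modules that stays exact under $\Hom_A(-,Q)$ for all projective $Q$. A \emph{Gorenstein flat} module is a cokernel in an exact complex of flat modules that stays exact under $-\otimes I$ for all injective $I$. We use the following theorem of Esmkhani and Tousi \cite{ET}: over a commutative noetherian ring of finite Krull dimension, a module has finite Gorenstein flat dimension if and only if it has finite Gorenstein projective dimension.

\begin{thm}\label{thm:main}
Consider the following conditions on $A$.
\begin{enumerate}
\item[(i)] There is an eventually periodic module.
\item[(ii)] There is a non-free totally reflexive module $G$ with $\Omega^2G\cong G$.
\item[(iii)] Some finitely generated module of infinite projective dimension has bounded Betti numbers.
\item[(iv)] The curvatures of the finitely generated modules of infinite projective dimension have infimum $1$.
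\item[(v)] $\delta(A)=0$.
\item[(vi)] There is a non-projective Gorenstein projective module.
\end{enumerate}
Then one has
\[
\mathrm{(i)}\Leftrightarrow\mathrm{(ii)}\Rightarrow\mathrm{(iii)}\Rightarrow\mathrm{(iv)}\Rightarrow\mathrm{(v)}\Rightarrow\mathrm{(vi)}.
\]
If $k$ is finite, then \textup{(i)}, \textup{(ii)}, and \textup{(iii)} are equivalent.
\end{thm}

\begin{proof}
Lemma~\ref{lem:fold} and Theorem~\ref{thm:tr} give (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(i)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear, and (iv)$\Rightarrow$(v) is Proposition~\ref{prp:growth}. If $k$ is finite, then Proposition~\ref{prp:finite} and Theorem~\ref{thm:tr} give (iii)$\Rightarrow$(ii).

Assume (v), and let $Y$ be the complex from Theorem~\ref{thm:limit}. The module $W=\Coker(Y_1\to Y_0)$ is Gorenstein flat. Since $Y\otimes k$ is not exact, $\Tor_i^A(W,k)\neq0$ for infinitely many $i$. By \cite{ET}, a high syzygy in a projective resolution of $W$ is Gorenstein projective. It is not projective, as $W$ has infinite flat dimension.
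\end{proof}

Thus a G-regular ring has no eventually periodic modules. Over a strongly G-regular ring, the curvatures of all modules of infinite projective dimension are bounded away from $1$.

Following Goto, Takahashi, and Taniguchi \cite{GTT}, a Cohen--Macaulay local ring $A$ with canonical module $\omega$ is \emph{almost Gorenstein} if there is an exact sequence
\[
0\longrightarrow A\longrightarrow\omega\longrightarrow W\longrightarrow0
\]
in which the multiplicity of $W$ equals its minimal number of generators. They proved that such a ring is Gorenstein or G-regular. We can add the following.

\begin{cor}\label{cor:ag}
Let $A$ be almost Gorenstein but not Gorenstein. There is a real number $\gamma>1$ such that $\curv M\geqslant\gamma$ for every finitely generated module $M$ of infinite projective dimension.
\end{cor}

\begin{proof}
Passing to $A[t]_{\m[t]}$ preserves the hypothesis and all Betti numbers, so we may assume that $k$ is infinite. The module $W$ is non-zero. It vanishes at the minimal primes of $A$, by a length count, so the depth lemma shows that it is Cohen--Macaulay of dimension $\dim A-1$. Let $\boldsymbol y$ be a system of parameters for $W$ that generates a reduction of $\m$ modulo the annihilator of $W$. Then $\boldsymbol y$ is $W$-regular, and $\ell(W/\boldsymbol yW)$ is the multiplicity of $W$. Hence $W/\boldsymbol yW=W/\m W$ is a non-zero $k$-vector space.

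By Proposition~\ref{prp:growth} it is enough to prove $\delta(A)>0$. Suppose that $\delta(A)=0$, and let $Y$ be as in Theorem~\ref{thm:limit}. Since $Y$ consists of flat modules, the class of modules $N$ with $Y\otimes N$ exact has the two-out-of-three property for short exact sequences. This class contains $A$ and all injective modules. Therefore it contains $\omega$, which has finite injective dimension, then $W$, and then $W/\boldsymbol yW$. So $Y\otimes k$ is exact, which is a contradiction.
\end{proof}

\begin{cor}\label{cor:flat}
Let $A\to B$ be a finite flat local homomorphism. If $A$ and $B/\m B$ are G-regular, then $B$ has no eventually periodic modules.
\end{cor}

\begin{proof}
Otherwise Lemma~\ref{lem:fold} gives an exact minimal periodic complex $T$ over $B$. By Theorem~\ref{thm:tr} applied to $B/\m B$, the complex $T\otimes_Ak$ is not exact.

View $T$ as a periodic complex of finitely generated free $A$-modules. If a homogeneous element $u$ has $\partial u\notin\m T$, then $u$ and $\partial u$ span a contractible subcomplex with free quotient. Factor out such subcomplexes until the differential has entries in $\m$. This changes neither $\HH(T)$ nor $\HH(T\otimes_Ak)$. We arrive at an exact minimal periodic complex over $A$, and by Theorem~\ref{thm:tr} the ring $A$ is not G-regular.
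\end{proof}

\section{Construction of a limit complex}\label{sec:limit}

In this last section we turn a sequence of complexes with defect tending to zero into one exact complex. The tool is a functor that ignores everything of small length.

\begin{dfn}
Fix a sequence $(r_n)$ of positive integers. Let $\mathcal S$ be the abelian category of sequences $V=(V_n)$ of modules of finite length that are annihilated by a common power of $\m$. A sequence of maps $f_n\colon A^{r_n}\to V_n$ is \emph{negligible} if $\ell(\im f_n)/r_n\to0$. The negligible sequences form a submodule, and we put
\[
\mathcal E(V)=\Bigl(\prod\nolimits_n\Hom_A(A^{r_n},V_n)\Bigr)\Big/\{\text{negligible sequences}\}.
\]
This is an $A$-linear functor from $\mathcal S$ to $A$-modules. Evidently $\mathcal E(V)=0$ if $\ell(V_n)/r_n\to0$.
\end{dfn}

\begin{lem}\label{lem:exact}
The functor $\mathcal E$ is exact.
\end{lem}

\begin{proof}
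Let $0\to V'\to V\to V''\to0$ be exact in $\mathcal S$, with $\m^jV=0$. The map $\mathcal E(V')\to\mathcal E(V)$ is injective by the definition of negligibility. The map $\mathcal E(V)\to\mathcal E(V'')$ is surjective because $A^{r_n}$ is free.

Let $f_n\colon A^{r_n}\to V_n$ be maps whose composites $g_n\colon A^{r_n}\to V_n''$ are negligible. Let $\mu_n$ be the minimal number of generators of $\im g_n$, so that $\mu_n/r_n\to0$. Choose a basis of $A^{r_n}$ whose first $\mu_n$ elements map to generators of $\im g_n$ and whose other elements lie in $\Ker g_n$. Define $f_n'$ to be zero on the first $\mu_n$ basis elements and to agree with $f_n$ on the others. Then $f'_n$ takes values in $V'_n$, and
\[
\ell(\im(f_n-f_n'))\leqslant\mu_n\,\ell(A/\m^j).
\]
So $(f_n)$ and $(f'_n)$ define the same element of $\mathcal E(V)$.
\end{proof}

We need one standard fact about inverse limits \cite[Tag~0912]{Stacks}. Let $(X^j)$ be an inverse system with surjective maps, in which $X^j$ is a flat $A/\m^j$-module. Then $X=\varprojlim X^j$ is flat over $A$, and $X\otimes N\cong\varprojlim(X^j\otimes N)$ for every finitely generated $N$.

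\begin{thm}\label{thm:limit}
If $\delta(A)=0$, then there is an exact periodic complex $Y$ of flat modules such that $Y\otimes I$ is exact for every injective module $I$, while $Y\otimes k$ is not exact.
\end{thm}

\begin{proof}
By the assumption and Corollary~\ref{cor:sym}, there are minimal periodic complexes $U^n$ with
\[
\delta(U^n,C)\to0\quad\text{and}\quad\delta(U^n,C^\vee)\to0.\tag{$*$}
\]
Form $\mathcal E$ with respect to $r_n=\rank U^n$. For a module $N$ of finite length, consider the periodic complex
\[
\Phi(N)=\mathcal E\bigl((U^n\otimes N)_n\bigr).
\]
By Lemma~\ref{lem:exact}, the $A$-linear functor $\Phi$ is exact.

\emph{Representing $\Phi$ by a flat complex.} Put $X^j=\Phi(A/\m^j)$. On finitely generated $A/\m^j$-modules there is a natural map $X^j\otimes N\to\Phi(N)$. It is an isomorphism, since it is one for $N=A/\m^j$ and both functors are right exact. As $\Phi$ is exact, $X^j$ is flat over $A/\m^j$, and the maps $X^{j+1}\to X^j$ are surjective. Hence $X=\varprojlim X^j$ is a periodic complex of flat $A$-modules, and $X\otimes N\cong\Phi(N)$ naturally for all $N$ of finite length.

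Since $\mathcal E$ is exact, every bounded complex $L$ of modules of finite length satisfies
\[
\HH(X\otimes L)\cong\mathcal E\bigl((\HH(U^n\otimes L))_n\bigr).
\]
By $(*)$, the complexes $X\otimes C$ and $X\otimes C^\vee$ are therefore exact. The complex $X\otimes k=\Phi(k)$ has zero differential, because each $U^n$ is minimal. It is non-zero, because a sequence of surjections $A^{r_n}\to U^n\otimes k$ is not negligible.

\emph{The complex $Y$.} Put $Y=X\otimes K$. The complex $Y\otimes k$ is non-zero and has zero differential, so it is not exact. By Lemma~\ref{lem:leading}, $Y$ has the homology of $X\otimes C$, so it is exact.

Every injective module is a direct sum of injective hulls $I$ of modules $A/\mathfrak p$, so it remains to treat these. If $\mathfrak p\neq\m$, then some element of $\m$ acts invertibly on $I$. Thus $K\otimes I$ is exact, and so is $Y\otimes I$ by Lemma~\ref{lem:leading}. If $\mathfrak p=\m$, then $K\otimes I$ is a shift of $K^\vee$, by the self-duality of the Koszul complex. As $C^\vee\to K^\vee$ is a quasi-isomorphism, Lemma~\ref{lem:leading} shows that $Y\otimes I$ has the homology of $X\otimes C^\vee$, which is zero.
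\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).

\bibitem{Avr} L. L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 1--118.

\bibitem{AGP} L. L. Avramov, V. N. Gasharov, and I. V. Peeva, \emph{Complete intersection dimension}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{86} (1997), 67--114.

\bibitem{AHS} L. L. Avramov, I. B. Henriques, and L. M. \c{S}ega, \emph{Quasi-complete intersection homomorphisms}, Pure Appl. Math. Q. \textbf{9} (2013), 579--612.

\bibitem{CJRSW} L. W. Christensen, D. A. Jorgensen, H. Rahmati, J. Striuli, and R. Wiegand, \emph{Brauer--Thrall for totally reflexive modules}, J. Algebra \textbf{350} (2012), 340--373.

\bibitem{CPST} L. W. Christensen, G. Piepmeyer, J. Striuli, and R. Takahashi, \emph{Finite Gorenstein representation type implies simple singularity}, Adv. Math. \textbf{218} (2008), 1012--1026.

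\bibitem{CV} L. W. Christensen and O. Veliche, \emph{Acyclicity over local rings with radical cube zero}, Illinois J. Math. \textbf{51} (2007), 1439--1454.

\bibitem{Eis} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{ES} G. Elek and E. Szab\'o, \emph{Sofic groups and direct finiteness}, J. Algebra \textbf{280} (2004), 426--434.

\bibitem{ET} M. A. Esmkhani and M. Tousi, \emph{Gorenstein homological dimensions and Auslander categories}, J. Algebra \textbf{308} (2007), 321--329.

\bibitem{GP} V. N. Gasharov and I. V. Peeva, \emph{Boundedness versus periodicity over commutative local rings}, Trans. Amer. Math. Soc. \textbf{320} (1990), 569--580.

\bibitem{GTT} S. Goto, R. Takahashi, and N. Taniguchi, \emph{Almost Gorenstein rings -- towards a theory of higher dimension}, J. Pure Appl. Algebra \textbf{219} (2015), 2666--2712.

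\bibitem{HS} I. B. Henriques and L. M. \c{S}ega, \emph{Free resolutions over short Gorenstein local rings}, Math. Z. \textbf{267} (2011), 645--663.

\bibitem{Holm} H. Holm, \emph{Construction of totally reflexive modules from an exact pair of zero divisors}, Bull. Lond. Math. Soc. \textbf{43} (2011), 278--288.

\bibitem{JS} D. A. Jorgensen and L. M. \c{S}ega, \emph{Independence of the total reflexivity conditions for modules}, Algebr. Represent. Theory \textbf{9} (2006), 217--226.

\bibitem{KMOT} K. Kimura, Y. Mifune, Y. Otake, and R. Takahashi, \emph{On strongly G-regular rings}, preprint (2026), arXiv:2608.08228.

\bibitem{Ser} J.-P. Serre, \emph{Local algebra}, Springer Monographs in Mathematics, Springer, 2000.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{Tak} R. Takahashi, \emph{On G-regular local rings}, Comm. Algebra \textbf{36} (2008), 4472--4491.

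\bibitem{Yos98} Y. Yoshino, \emph{Tensor products of matrix factorizations}, Nagoya Math. J. \textbf{152} (1998), 39--56.

\bibitem{Yos03} Y. Yoshino, \emph{Modules of G-dimension zero over local rings with the cube of maximal ideal being zero}, Commutative algebra, singularities and computer algebra (Sinaia, 2002), Kluwer, 2003, 255--273.

\end{thebibliography}

\end{document}
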